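\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{Two $(23_4)$ configurations from the chords of a hyperbola and a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a geometric $(n_4)$ configuration, $n$ points and $n$ lines of the real projective plane are arranged with exactly four points on each line and exactly four lines through each point. The last value for which existence was in doubt was $n=23$. Lu settled it with two non-isomorphic examples, one rational and one defined over $\QQ(\sqrt{17})$, and Strinz found the rational one independently. Lu's proof tests all possible incidences and separates the examples by the automorphism groups of their Levi graphs.

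We give a short proof of Lu's theorem in which both examples come from one construction. Thirteen points on a simple frame of lines are completed by chords of a hyperbola in the first case and of a parabola in the second. In each case a single equation, linear or quadratic, closes the figure. The examples are not isomorphic because the incidence matrix of the first is singular and that of the second is not. No computer is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cP$ be a set of $n$ points and $\cL$ a set of $n$ lines of the real projective plane. The pair $(\cP,\cL)$ is a \emph{geometric $(n_4)$ configuration} if each member of either set is incident with exactly four members of the other. The standard reference is Gr\"unbaum's book \cite{Gru09}.

Gr\"unbaum and Rigby \cite{GR90} described a $(21_4)$ configuration, and Gr\"unbaum \cite{Gru00} asked which $n$ occur. By his work and that of Bokowski and Schewe \cite{BS13}, no $n\le17$ occurs, and every $n\ge18$ outside $\{19,22,23,26,37,43\}$ does. Bokowski and Pilaud excluded $19$ \cite{BP15} and realized $37$ and $43$ \cite{BP16}, and Cuntz \cite{Cun18} realized $22$ and $26$. The value $23$ was settled by the following theorem of Lu \cite[Theorem~1]{Lu26}, who reports that Strinz \cite{Str26} found configuration (A) independently. Throughout, signs in lists of points and lines are chosen independently.

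\begin{theorem}[Lu]\label{thm:main}
The following are geometric $(23_4)$ configurations, and they are not isomorphic as incidence structures.
\begin{enumerate}
\item[(A)] The pair $(\cP_A,\cL_A)$ formed by the points
\begin{equation}\label{eq:pointsA}
\begin{gathered}
(1{:}0{:}0),\quad (0{:}1{:}{\pm}1),\quad (0{:}3{:}{\pm}2),\quad (1{:}{\pm}1{:}0),\\
(3{:}{\pm}2{:}{\pm}2),\quad (2{:}{\pm}3{:}{\pm}2),\quad (6{:}{\pm}1{:}{\pm}2),\quad (6{:}{\pm}5{:}{\pm}2)
\end{gathered}
\end{equation}
and the lines
\begin{equation}\label{eq:linesA}
\begin{gathered}
x=0,\quad x\pm3z=0,\quad y\pm z=0,\quad 2y\pm3z=0,\\
x\pm2y\pm2z=0,\quad 2x\pm6y\pm9z=0,\quad 2x\pm2y\pm z=0,\quad 2x\pm2y\pm5z=0.
\end{gathered}
\end{equation}
\item[(B)] The pair $(\cP_B,\cL_B)$ given in affine coordinates $(X,Z)$ as follows, with $\tau=\sqrt{(1+\sqrt{17})/4}$. Its points are the point at infinity of the $X$-axis and
\begin{equation}\label{eq:pointsB}
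(0,\pm\tau),\ \ (0,\pm\tau^{-1}),\ \ (\pm2,0),\ \ (\pm1,\pm\tau\pm\tau^{-1}),\ \ (\pm2\tau^2,\pm\tau),\ \ (\pm2\tau^{-2},\pm\tau^{-1}),
\end{equation}
and its lines are their polars in the conic $X^2-2Z^2=2$.
\end{enumerate}
Moreover, \textup{(B)} is defined over $\QQ(\sqrt{17})$. After $\tau Z$ is substituted for $Z$, its finite points are
\begin{equation}\label{eq:points17}
\begin{gathered}
(0,\pm1),\quad \bigl(0,\pm\tfrac{\sqrt{17}-1}{4}\bigr),\quad(\pm2,0),\quad \bigl(\pm1,\pm\tfrac{3+\sqrt{17}}{4}\bigr),\quad \bigl(\pm1,\pm\tfrac{5-\sqrt{17}}{4}\bigr),\\
\bigl(\pm\tfrac{1+\sqrt{17}}{2},\pm1\bigr),\quad \bigl(\pm\tfrac{\sqrt{17}-1}{2},\pm\tfrac{\sqrt{17}-1}{4}\bigr),
\end{gathered}
\end{equation}
and it is self-polar in the conic $X^2-\frac{1+\sqrt{17}}2Z^2=2$. No projective image of \textup{(B)} has all its coordinates rational.
\end{theorem}

With the earlier results just quoted, this answers Gr\"unbaum's question.

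\begin{corollary}[Lu]
The values of $n$ that admit a geometric $(n_4)$ configuration are $18$ and the integers $n\ge20$.
\end{corollary}

The proof of Theorem~\ref{thm:main} in \cite{Lu26} rests on three computations whose outcomes are reported there. It evaluates $529$ integer dot products for (A), evaluates a bilinear form on $276$ pairs of points over a quartic field for (B), and uses the orders of the automorphism groups of two graphs on $46$ vertices for non-isomorphism.

We replace the first two computations by a construction common to (A) and (B). It starts from two lengths $p>q$, and all incidences but eight hold whatever these lengths are. The last eight follow from one equation, which is $2p=3q$ for (A) and $2(p^2-q^2)=pq$ for (B). We replace the third computation by the following fact.

\begin{proposition}\label{prop:rank}
Over $\RR$, the incidence matrix of $(\cP_A,\cL_A)$ is singular and that of $(\cP_B,\cL_B)$ is nonsingular.
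\end{proposition}

The configurations, their symmetries and polarities, and the cross-ratio argument for irrationality are all in \cite{Lu26}, but no result of that paper is assumed here. Closing up a symmetric figure by adjusting a parameter is a standard way to build configurations \cite[Ch.~3]{Gru09}. Our argument for singularity is an instance of the principle, going back to Brauer \cite{Bra41} and Parker \cite{Par57}, that an automorphism fixes equally many points and lines when the incidence matrix is nonsingular.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:config} constructs the two configurations, and Section~\ref{sec:rank} proves Proposition~\ref{prop:rank}, which completes the proof of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

We use affine coordinates $(X,Z)$, call $Z$ the \emph{height}, and write $O$ for the point at infinity of the horizontal lines. The reflections $X\mapsto-X$ and $Z\mapsto-Z$ generate a Klein four-group $V$.

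A nondegenerate conic defines a \emph{polarity} $\pi$, a bijection from points to lines such that $P\in\pi(Q)$ if and only if $Q\in\pi(P)$. If $\cL=\pi(\cP)$, the pair $(\cP,\cL)$ is \emph{self-polar}. In that case the number of lines of $\cL$ through a point $P\in\cP$ equals the number of points of $\cP$ on $\pi(P)$, so only the points on each line need to be counted.

\begin{definition}
A function $\omega\colon\cP\to\RR$ is \emph{balanced} if its values sum to zero along every line of $\cL$.
\end{definition}

The balanced functions form the kernel of the incidence matrix, and an isomorphism of incidence structures carries balanced functions to balanced functions.

\section{The two configurations}\label{sec:config}

\subsection{The common construction}
Fix real numbers $p>q>0$ and put
\[
H=\{\pm p,\pm q\},\qquad G=\{\pm p\pm q\}.
\]
The letters $u,v$ always denote elements of $H$ with $|u|\ne|v|$, so that $u+v$ and $u-v$ lie in $G$. The $13$ \emph{frame points} are
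\[
O,\qquad (0,u)\quad(u\in H),\qquad (\pm1,h)\quad(h\in G).
\]
They are joined by three \emph{verticals} $X=0,\pm1$, four \emph{horizontals} $Z=u$, and eight \emph{slants} $Z=u+vX$.

Next take a curve $X=f(Z)$, where $f$ is even or odd. The eight points $(\pm f(u),u)$ are the \emph{corners}; they are the vertices of two rectangles centred at the origin. The \emph{chords} are the four lines joining $(f(u),u)$ to $(f(v),v)$, together with their mirror images under $X\mapsto-X$. Finally, take two distinct points $S^+$ and $S^-$. Let $\cP$ consist of the frame points, the corners and $S^\pm$, and let $\cL$ consist of the verticals, horizontals, slants and chords.

\begin{lemma}\label{lem:frame}
The pair $(\cP,\cL)$ is a geometric $(23_4)$ configuration if the following hold.
\begin{enumerate}
\item[(i)] We have $p\ne2q$ and $f(u)\notin\{0,\pm1\}$ for $u\in H$, and $S^\pm$ lie on no vertical, horizontal or slant.
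\item[(ii)] Each slant contains exactly one corner.
\item[(iii)] Each chord is not vertical, misses the origin, and contains exactly one of $S^\pm$ and exactly one frame point.
\item[(iv)] Some polarity maps $\cP$ onto $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i) the $13+8+2$ points are distinct, and each vertical contains just its four frame points. Since $p\ne2q$, the sets $G$ and $H$ are disjoint, so the horizontal $Z=u$ contains just $O$, $(0,u)$ and two corners.

A slant meets the verticals at heights $u-v$, $u$, $u+v$ and misses $O$. It thus contains three frame points, and by (i) and (ii) exactly one further point of $\cP$.

A line through two vertices of one of the rectangles is horizontal, is vertical, or passes through the origin. Hence a chord contains only the two corners that define it, and by (iii) it contains exactly two further points of $\cP$.

So every line contains exactly four points. By (iv) there are $23$ lines, and every point lies on exactly four of them.
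\end{proof}

\subsection{The hyperbola}
The slants $Z=q+pX$ and $Z=p-qX$ reach the heights $p$ and $q$, respectively, on the hyperbola $XZ=p-q$. We therefore take $f(Z)=(p-q)/Z$. The chord between the heights $u$ and $v$ is $Z=u+v-uvX/(p-q)$, so the eight chords are
\[
Z=h\pm mX\quad(h\in G),\qquad m=\frac{pq}{p-q}.
\]
They form two families of four parallel lines, whose points at infinity we take as $S^\pm$. If $m=2p$, that is, if
\begin{equation}\label{eq:closeA}
2p=3q,
\end{equation}
then the chords $Z=p+q-mX$ and $Z=p-q-mX$ pass through the frame points $(1,q-p)$ and $(1,-p-q)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
Take $p=3$ and $q=2$, so that $H=\{\pm2,\pm3\}$, $G=\{\pm1,\pm5\}$, $f(Z)=1/Z$ and $m=6$. In the coordinates $(x{:}y{:}z)=(6X{:}Z{:}2)$, the sets $\cP$ and $\cL$ are \eqref{eq:pointsA} and \eqref{eq:linesA}. We apply Lemma~\ref{lem:frame}. Condition (i) holds because $|f(u)|\in\{\frac12,\frac13\}$ and only the chords have slope $\pm6$.

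For (ii), the slant $Z=u+vX$ contains a corner of height $w\in H$ if and only if $|w|\,|w-u|=|v|$. By divisibility this means $|w|=|v|$ and $|w-u|=1$, which holds for exactly one $w$.

For (iii), up to $V$ the chords are $Z=5-6X$ and $Z=1-6X$. Their heights at $X=1,0,-1$ are $-1,5,11$ and $-5,1,7$, and in each case only the first gives a frame point. The other requirements are visible from the equations.

For (iv), the polar of $(X_0,Z_0)$ in the conic $3X^2+Z=0$ is $Z=-Z_0-6X_0X$. The points $(0,u)$ thus give the horizontals, the corners give the slants, and the points $(\pm1,h)$ give the chords. The polars of $O$ and $S^\pm$ are the three verticals.
\end{proof}

\subsection{The parabola}
Now scale the heights so that $pq=1$; then $uv=\pm1$. The slant $Z=u+vX$ reaches the height $-u$ where $|X|=2u^2$, so we take $f(Z)=2Z^2$. The chord between the heights $u$ and $v$ is $X=2(u+v)Z-2uv$, and the eight chords are
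\[
X+2hZ=\pm2\qquad(h\in G).
\]
Four of them pass through $S^+=(2,0)$ and four through $S^-=(-2,0)$. The chord $X+2hZ=2$ meets $X=1$ at the height $h'=1/(2h)$, and the map $h\mapsto h'$ interchanges $p+q$ and $p-q$ if
\begin{equation}\label{eq:closeB}
2(p^2-q^2)=1.
\end{equation}
Since $pq=1$, this is a quadratic equation for $p^2$, and it gives
\begin{equation}\label{eq:pq}
p^2=\frac{\sqrt{17}+1}{4},\qquad q^2=\frac{\sqrt{17}-1}{4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(B) and of the statements about fields]
Take $p=\tau$ and $q=\tau^{-1}$, as in \eqref{eq:pq}, so that $\cP=\cP_B$. We again apply Lemma~\ref{lem:frame}. The numbers $p/q=p^2$ and $f(u)=2u^2$ are irrational, and a slant meets the $X$-axis where $|X|=u^2\ne2$. This gives (i).

For (ii), the slant $Z=u+vX$ contains a corner of height $w\in H$ if and only if $|w-u|=2|v|w^2$. With $r=w/u$ this reads $|r-1|=2r^2$, whose real solutions are $-1$ and $\frac12$. As $p\ne2q$, the only such height is $w=-u$.

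For (iii), up to $V$ the chords are $X+2hZ=2$ with $h\in\{p+q,p-q\}$. Their heights at $X=1,0,-1$ are $h',2h',3h'$, and $h'\in G$ by \eqref{eq:closeB}. Since $p$ and $q$ are linearly independent over $\QQ$, we have $2h'\notin H$ and $3h'\notin G$. The other requirements are again visible from the equations.

For (iv), the polar of $(X_0,Z_0)$ in $X^2-2Z^2=2$ is $X_0X-2Z_0Z=2$. The points $(0,u)$ give the horizontals $Z=-1/u$, the corners give the slants $Z=-1/u\pm uX$, and the points $(\pm1,h)$ give the chords. The polars of $O$ and $S^\pm$ are the verticals. Hence $\cL=\cL_B$, and $(\cP_B,\cL_B)$ is a $(23_4)$ configuration.

Substituting $\tau Z$ for $Z$ divides all heights by $p$, so the heights $p$, $q$, $p+q$, $p-q$ become $1$, $q^2$, $1+q^2$, $1-q^2$, and the conic becomes $X^2-2p^2Z^2=2$. By \eqref{eq:pq} we obtain the points \eqref{eq:points17} and the stated conic, so the points and their polars are defined over $\QQ(\sqrt{17})$. Lastly, the collinear points $(0,p)$, $(0,-p)$, $(0,q)$, $(0,-q)$ have cross-ratio
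\[
\frac{(p-q)^2}{(p+q)^2}=\frac{\sqrt{17}-4}{\sqrt{17}+4}=33-8\sqrt{17}.
\]
This is irrational, so no projectivity sends all four to rational points.
\end{proof}

\section{The incidence matrices}\label{sec:rank}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
We first treat (A). The reflection $Z\mapsto-Z$ fixes $O$ and moves the other $22$ points, so the functions on $\cP_A$ that are odd under it form a space of dimension $11$. Such a function sums to zero along each vertical. The other $20$ lines form ten mirror pairs, and each pair imposes one linear condition. Hence there is a nonzero balanced function.

We now treat (B). The two reflections in $V$ act on the space of balanced functions as commuting involutions. It therefore suffices to show that a balanced function $\omega$ vanishes if $X\mapsto-X$ and $Z\mapsto-Z$ multiply it by signs $\alpha$ and $\beta$, respectively. Such a function is determined by the following eight values.
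\[
\begin{array}{c|cccccccc}
P&O&(2,0)&(0,p)&(0,q)&(2p^2,p)&(2q^2,q)&(1,p+q)&(1,p-q)\\ \hline
\omega(P)&o&s&t_1&t_2&a&b&c&d
\end{array}
\]
One line from each $V$-orbit gives the equations below.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
&line&points&equation\\
\midrule
$E_1$&$X=0$&$(0,\pm p),\ (0,\pm q)$&$(1+\beta)(t_1+t_2)=0$\\
$E_2$&$X=1$&$(1,\pm p\pm q)$&$(1+\beta)(c+d)=0$\\
$E_3$&$Z=p$&$O,\ (0,p),\ (\pm2p^2,p)$&$o+t_1+(1+\alpha)a=0$\\
$E_4$&$Z=q$&$O,\ (0,q),\ (\pm2q^2,q)$&$o+t_2+(1+\alpha)b=0$\\
$E_5$&$Z=p-qX$&$(0,p),\ (-1,p+q),\ (1,p-q),\ (2p^2,-p)$&$t_1+\alpha c+d+\beta a=0$\\
$E_6$&$Z=q-pX$&$(0,q),\ (-1,p+q),\ (1,q-p),\ (2q^2,-q)$&$t_2+\alpha c+\beta d+\beta b=0$\\
$E_7$&$X+2(p+q)Z=2$&$(2,0),\ (1,p-q),\ (-2p^2,p),\ (-2q^2,q)$&$s+d+\alpha a+\alpha b=0$\\
$E_8$&$X+2(p-q)Z=2$&$(2,0),\ (1,p+q),\ (2p^2,-p),\ (2q^2,q)$&$s+c+\beta a+b=0$\\
\bottomrule
\end{tabular}
\end{center}

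Suppose that $\beta=-1$. Then $o=s=0$, since $Z\mapsto-Z$ fixes $O$ and $(2,0)$. Equations $E_3$, $E_4$, $E_7$, $E_8$ give $t_1=-(1+\alpha)a$, $t_2=-(1+\alpha)b$, $d=-\alpha(a+b)$ and $c=a-b$. Now $E_5$ and $E_6$ become
\[
(2+\alpha)a+2\alpha b=0,\qquad -2\alpha a+(2+\alpha)b=0.
\]
The determinant is $(2+\alpha)^2+4>0$, so $a=b=0$ and $\omega=0$.

Suppose that $\beta=1$. Then $t_2=-t_1$ and $d=-c$ by $E_1$ and $E_2$. The differences $E_3-E_4$ and $E_5-E_6$ read
\[
2t_1+(1+\alpha)(a-b)=0,\qquad 2t_1+(a-b)=0,
\]
so $a=b$ and $t_1=t_2=0$. Next $E_5$ gives $a=(1-\alpha)c$, and $E_8-E_7$ gives $c=-(1-\alpha)a=-(1-\alpha)^2c$. Thus $a=b=c=d=0$, and $o=s=0$ by $E_3$ and $E_7$. Again $\omega=0$.
\end{proof}

Configuration (A) carries a nonzero balanced function and (B) does not, so they are not isomorphic. This finishes the proof of Theorem~\ref{thm:main}.

\section{Discussion and future work}\label{sec:future}

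The construction accounts for the coordinates in Theorem~\ref{thm:main}. The corners are intersections of slants with horizontals, and they lie on a conic or its mirror image. The chord formula for that conic makes the eight chords concurrent in fours for every $p$ and $q$. It remains to put a frame point on each of two orbits of chords. These two conditions coincide, and they give \eqref{eq:closeA} or \eqref{eq:closeB}. The first equation is linear in $p/q$, and the second is quadratic with discriminant $17$, which explains the two fields of definition.

We have not reproved the other theorems of \cite{Lu26}. One of them states that, up to projective equivalence, (A) and (B) are the only $(23_4)$ configurations invariant under a Klein four-group. Its proof solves $4021$ polynomial systems by computer. Together with Section~\ref{sec:config}, it implies that every such configuration contains a projective image of our frame.

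\begin{question}
Is there a direct proof that a $(23_4)$ configuration invariant under a Klein four-group contains, in suitable coordinates, the $13$ frame points with their verticals, horizontals and slants?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP15} J.~Bokowski and V.~Pilaud, On topological and geometric $(19_4)$ configurations, \emph{European J. Combin.} 50 (2015), 4--17.

\bibitem{BP16} J.~Bokowski and V.~Pilaud, Quasi-configurations: building blocks for point--line configurations, \emph{Ars Math. Contemp.} 10 (2016), 99--112.

\bibitem{BS13} J.~Bokowski and L.~Schewe, On the finite set of missing geometric configurations $(n_4)$, \emph{Comput. Geom.} 46 (2013), 532--540.

\bibitem{Bra41} R.~Brauer, On the connection between the ordinary and the modular characters of groups of finite order, \emph{Ann. of Math.} 42 (1941), 926--935.

\bibitem{Cun18} M.~Cuntz, $(22_4)$ and $(26_4)$ configurations of lines, \emph{Ars Math. Contemp.} 14 (2018), 157--163.

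\bibitem{Gru00} B.~Gr\"unbaum, Which $(n_4)$ configurations exist?, \emph{Geombinatorics} 9 (2000), 164--169.

\bibitem{Gru09} B.~Gr\"unbaum, \emph{Configurations of Points and Lines}, Graduate Studies in Mathematics 103, American Mathematical Society, 2009.

\bibitem{GR90} B.~Gr\"unbaum and J.~F.~Rigby, The real configuration $(21_4)$, \emph{J. London Math. Soc.} 41 (1990), 336--346.

\bibitem{Lu26} W.~Lu, Symmetric, rational and infinitely many $(23_4)$ configurations, and the end of the existence problem for geometric $(n_4)$ configurations, arXiv:2610.14099 (2026).

\bibitem{Par57} E.~T.~Parker, On collineations of symmetric designs, \emph{Proc. Amer. Math. Soc.} 8 (1957), 350--351.

\bibitem{Str26} W.~Strinz, public announcement of a $(23_4)$ configuration (2026), known to us only through the account in \cite[Section~1]{Lu26}.

\end{thebibliography}

\end{document}
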